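\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Id}{Id}

\title{On nested ellipsoids, equidecomposition,\\ and domains of expansion in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

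\begin{document}
\maketitle

\begin{abstract}
Cie\'sla and Grabowski proved that two compact subsets of $\RR^3$ can have equal positive measure and cover each other without being equidecomposable, even up to null sets. They also proved that a compact set of positive measure need not be a domain of expansion. Their examples are random and are analysed through entropy estimates. We give a short elementary proof of both theorems from one explicit example: the set of points of the unit cube at which $x_1^2+2x_2^2+3x_3^2$ lies in a fat Cantor set.
\end{abstract}

\tableofcontents

\section{Introduction}

Two subsets of $\RR^n$ are called \emph{equidecomposable} when one of them can be cut into finitely many pieces, not necessarily measurable, which can be moved by isometries so as to partition the other.

By the theorem of Banach and Tarski~\cite{BT}, all bounded subsets of $\RR^3$ with non-empty interior are equidecomposable with one another. The plane behaves differently: Laczkovich~\cite{L} found continuum many Jordan domains of area $1$, no two of which are equidecomposable. The book~\cite{TW} surveys the subject. This note concerns compact sets in $\RR^3$ whose interior may be empty.

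We write $\mu$ for Lebesgue measure and $\Iso(\RR^3)$ for the group of all isometries of $\RR^3$. Two sets \emph{cover each other} if each lies in a finite union of isometric copies of the other. Measurable sets $X$ and $Y$ are \emph{essentially equidecomposable} if there are equidecomposable sets $X'$ and $Y'$ with $\mu(X\triangle X')=\mu(Y\triangle Y')=0$.

\begin{question}\label{q}
If two compact subsets of $\RR^3$ have equal positive measure and cover each other, must they be essentially equidecomposable?
\end{question}

A bounded measurable set $D\subset\RR^3$ of positive measure is a \emph{domain of expansion} if, for some finite $S\subset\Iso(\RR^3)$ and some $\eps>0$, the inequality
\begin{equation}\label{eq-exp}
 \mu\Bigl(D\cap\bigcup_{\ga\in S}\ga(U)\Bigr)>(1+\eps)\mu(U)
\end{equation}
holds for all measurable $U\subset D$ with $0<\mu(U)\le\frac12\mu(D)$. This notion is due to Grabowski, M\'ath\'e and Pikhurko~\cite{GMP}. They showed that it is equivalent to the local spectral gap of~\cite{BISG}, and that Question~\ref{q} has a positive answer whenever one of the two sets is a domain of expansion. Ioana asked whether all compact sets of positive measure are domains of expansion (see~\cite[Section~1]{CG}).

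Cie\'sla and Grabowski answered both questions negatively. The next two statements are their main results~\cite[Theorems~1.4 and~1.5]{CG}, and our purpose is to prove them more simply.

\begin{theorem}\label{thm1}
There are compact sets $X,Y\subset\RR^3$ with $\mu(X)=\mu(Y)>0$ which cover each other, using translations only, but are not essentially equidecomposable.
\end{theorem}

\begin{theorem}\label{thm2}
Some compact subset of $\RR^3$ has positive measure and is not a domain of expansion.
\end{theorem}

Both theorems will come from the set
\[
 M=\{x\in[0,1]^3 : x_1^2+2x_2^2+3x_3^2\in C\},
\]
where $C$ is a fat Cantor set. It is a union of patches of ellipsoids. These ellipsoids are pairwise non-congruent, and their only symmetries are the sign changes of the coordinates. As $C$ contains no interval, it follows that the identity is the only isometry which can move an open piece of a patch into $M$.

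\begin{remark}\label{rem-intro}
\begin{enumerate}[(a)]
\item The only earlier proof known to us is that of~\cite{CG}. It constructs random Menger sponges and excludes their local symmetries by discretising $\Iso(\RR^3)$ and comparing entropies. Here the geometry of a single ellipsoid (Lemma~\ref{lem-rigid}) replaces all of that. We do not reprove the almost sure statements about sponges, which the two theorems do not need.

\item The plan of deriving both theorems from a lack of local symmetries is that of Cie\'sla and Grabowski. Our Theorem~\ref{thm-key} plays the role of~\cite[Lemma~4.1]{CG}, and Section~\ref{sec-app} is a shortened form of their deductions, including the idea of doubling different parts of one set. What is new is the example and the proof of Theorem~\ref{thm-key}. No result of~\cite{CG} or~\cite{GMP} is used.

\item The closest earlier example has the opposite property. The nowhere dense domain of expansion of~\cite[Theorem~1.13]{GMP} is a union of concentric \emph{spheres}, with radii in a nowhere dense compact set of positive measure. Passing from spheres to ellipsoids removes the rotations on which that example depends.

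\item With the form $\sum_{k=1}^n kx_k^2$, the same proofs work in $\RR^n$ for all $n\ge2$. A version of Theorem~\ref{thm1} for Baire category is given in Remark~\ref{rem-baire}.
\end{enumerate}
\end{remark}

\paragraph{Outline} Section~\ref{sec-prelim} fixes notation and splits $M$ into two halves. Section~\ref{sec-sym} shows that finitely many non-trivial isometries always move a common subset of $M$ of positive measure off $M$. Section~\ref{sec-app} deduces Theorems~\ref{thm1} and~\ref{thm2}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Ellipsoids}

Let $A$ be the diagonal matrix with entries $1,2,3$, and put
\[
 q(x):=\langle Ax,x\rangle=x_1^2+2x_2^2+3x_3^2,\qquad E_c:=\{x\in\RR^3: q(x)=c\}\quad(c>0).
\]
The substitution $y_k=\sqrt{k}\,x_k$ turns the ellipsoids $E_c$ into concentric spheres, so Fubini's theorem in polar coordinates gives the following.
\begin{equation}\label{eq-fubini}
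 \text{A Borel set $Z$ is null if and only if $Z\cap E_c$ has zero area for a.e.~$c>0$.}
\end{equation}
For $c\in(0,6)$ let $P_c:=E_c\cap(0,1)^3$. This set is open in $E_c$ and contains the point $\sqrt{c/6}\,(1,1,1)$, so it has positive area.

\subsection{The example}

\begin{definition}
Fix a compact set $C\subset(0,6)$ of positive measure which contains no non-degenerate interval, for instance the Smith--Volterra--Cantor set translated into $[1,2]$. Let
\[
 M:=\{x\in[0,1]^3: q(x)\in C\}.
\]
\end{definition}

The set $M$ is compact. It contains $P_c$ for every $c\in C$, so $\mu(M)>0$ by~\eqref{eq-fubini}. Level sets of $q$ are null, so $\mu(\{x\in M:q(x)\le t\})$ is a continuous function of $t$. We can therefore fix $t$ for which the compact sets
\[
 M_-:=\{x\in M:q(x)\le t\}\qquad\text{and}\qquad M_+:=\{x\in M:q(x)\ge t\}
\]
both have measure $\frac12\mu(M)$. Since $\mu(M_-)>0$, the set $C\cap(0,t)$ has positive measure, again by~\eqref{eq-fubini}.

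\section{No local symmetries in $M$}\label{sec-sym}

Everything we need to know about $M$ is contained in the next statement.

\begin{theorem}\label{thm-key}
For every finite $T\subset\Iso(\RR^3)$, the set
\[
 U_T:=\{x\in M\setminus M_+ : \ga(x)\notin M\text{ for all }\ga\in T\setminus\{\Id\}\}
\]
has positive measure.
\end{theorem}

Note that $U_T$ is open in $M$, and hence Borel. We will examine it one ellipsoid at a time, using the following elementary fact.

\begin{lemma}\label{lem-rigid}
Let $\ga\in\Iso(\RR^3)$, and suppose that $q\circ\ga$ is constant on a non-empty open subset $W$ of some $E_c$. Then $\ga$ is a diagonal linear map with diagonal entries $\pm1$.
\end{lemma}

\begin{proof}
Let $b$ be the constant value and fix $w\in W$. Each point of $E_c$ lies on a plane through $0$ and $w$, and such a plane cuts $E_c$ in an ellipse $\theta\mapsto w\cos\theta+w'\sin\theta$. Along this ellipse $q\circ\ga$ is a trigonometric polynomial in $\theta$. It equals $b$ near $\theta=0$, and hence for all $\theta$. Thus $q\circ\ga=b$ on the whole of $E_c$.

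Write $\ga(x)=Rx+v$ with $R$ orthogonal. If $x\in E_c$ then $-x\in E_c$, so
\[
 0=q(Rx+v)-q(-Rx+v)=4\langle ARx,v\rangle .
\]
The vectors $ARx$ with $x\in E_c$ span $\RR^3$, so $v=0$. By homogeneity we now have $q(Rx)=\frac bc\,q(x)$ for all $x$, that is, $R^{-1}AR=\frac bc A$. Taking traces gives $b=c$, so $R$ commutes with $A$. The diagonal entries of $A$ are distinct, so $R$ is diagonal, and its diagonal entries are $\pm1$ because it is orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-key}]
Fix $c\in C\cap(0,t)$, so that $P_c\subset M\setminus M_+$. For $\ga\ne\Id$ consider
\[
 F_\ga:=\{x\in P_c:\ga(x)\in M\},
\]
a closed subset of $P_c$. We claim that it is nowhere dense in $P_c$. If not, it contains a non-empty connected open subset $W$ of $P_c$. Then $q(\ga(W))$ is a connected subset of $C$, hence a single point. By Lemma~\ref{lem-rigid}, and since $\ga\ne\Id$, the map $\ga$ reverses the sign of some coordinate. All coordinates are positive on $W$, so this contradicts $\ga(W)\subset M\subset[0,1]^3$.

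The finitely many closed nowhere dense sets $F_\ga$, $\ga\in T\setminus\{\Id\}$, leave a non-empty open subset of $P_c$ uncovered. That subset has positive area and lies in $U_T$. This holds for every $c$ in the set $C\cap(0,t)$, which has positive measure, so $\mu(U_T)>0$ by~\eqref{eq-fubini}.
\end{proof}

\section{Applications to expansion and equidecomposition}\label{sec-app}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $S\subset\Iso(\RR^3)$ be finite. By Theorem~\ref{thm-key} and the inclusion $U_S\subset M_-$, we have $0<\mu(U_S)\le\frac12\mu(M)$. By the definition of $U_S$,
\[
 M\cap\bigcup_{\ga\in S}\ga(U_S)\subset U_S .
\]
So \eqref{eq-exp} fails for $D=M$, $U=U_S$ and every $\eps>0$. Hence $M$ is not a domain of expansion.
\end{proof}

For Theorem~\ref{thm1} we add to $M$ a second copy of one half or of the other. An equidecomposition will then be forced to send both copies of some point to the same place.

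\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\al$ be the translation by $(2,0,0)$, so that $M\cap\al(M)=\emptyset$, and let
\[
 X:=M\cup\al(M_-),\qquad Y:=M\cup\al(M_+).
\]
Both sets are compact and have measure $\frac32\mu(M)$. Both contain $M$ and lie in $M\cup\al(M)$, so each is covered by two translates of the other.

Suppose that $X'$ and $Y'$ are equidecomposable and that $X\triangle X'$ and $Y\triangle Y'$ are null. Then there are a bijection $\phi\colon X'\to Y'$ and a finite set $S\subset\Iso(\RR^3)$ such that $\phi(x)\in\{\ga(x):\ga\in S\}$ for all $x\in X'$. The set
\[
 N:=(X\setminus X')\cup\bigcup_{\ga\in S}\ga^{-1}(Y'\setminus Y)
\]
is null, and $\phi$ maps $X\setminus N$ into $Y$. Put
\[
 T:=\{\al^{-j}\ga\al^{i}:\ga\in S,\ i,j\in\{0,1\}\}.
\]
By Theorem~\ref{thm-key} we can choose $z\in U_T$ outside the null set $N\cup\al^{-1}(N)$. As $z\in M_-$, both $z$ and $\al(z)$ belong to $X\setminus N$.

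Let $i\in\{0,1\}$. Since $\phi(\al^i(z))\in Y$, we can write
\[
 \phi(\al^i(z))=\ga\al^i(z)=\al^j(y),
\]
where $\ga\in S$, and either $j=0$ and $y\in M$, or $j=1$ and $y\in M_+$. The element $\al^{-j}\ga\al^i$ of $T$ sends $z\in U_T$ to $y\in M$, so it is the identity and $y=z$. As $z\notin M_+$, we must have $j=0$. We conclude that $\phi(z)=z=\phi(\al(z))$, although $\phi$ is injective. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem-baire}
The same argument shows that no comeagre subset $X'$ of $X$ is equidecomposable with a subset $Y'$ of $Y$. Indeed, $U_T$ and $\al(U_T)$ are non-empty and open in the compact space $X$. By the Baire category theorem there is $z\in U_T$ with $z,\al(z)\in X'$, and the last paragraph of the proof applies unchanged. This recovers the category variant in the form argued in~\cite[Remark~4.6]{CG}, that is, with $X'\subset X$ and $Y'\subset Y$.
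\end{remark}

\end{document}
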